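\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DFT}{\mathcal{F}}
\newcommand{\Hur}{\mathcal{H}}

\title{Mehta's conjecture on the Hermite eigenvectors of the discrete Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sampling and periodizing the Hermite functions produces eigenvectors of the discrete Fourier transform of order $N$. Mehta conjectured in 1987 that the first $N$ of them, with one index shifted when $N$ is even, form a basis. We prove this for every $N$ and evaluate their determinant in terms of $\Gamma(\tfrac14)$. We also show that orthonormalizing them gives an eigenbasis whose vector of index $k$ changes sign exactly $2\lceil k/2\rceil$ times, and we find all the Hermite functions whose periodized samples vanish identically.
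\end{abstract}

\section{Introduction}

\subsection{Mehta's eigenvectors}

Fix an integer $N\ge1$. The discrete Fourier transform is the unitary operator on $\C^{\Z/N\Z}$ given by
$$
(\DFT v)(j)=\frac1{\sqrt N}\sum_{m \bmod N} e^{2\pi i jm/N}\,v(m).
$$
It has at most four distinct eigenvalues, so there is much freedom in choosing an eigenbasis. For the Fourier transform on the line the standard choice is the family of Hermite functions
$$
h_k(x)=H_k(\sqrt{2\pi}\,x)\,e^{-\pi x^2}, \qquad\textrm{where }\ \sum_{k=0}^\infty H_k(x)\frac{t^k}{k!}=e^{2xt-t^2}.
$$
They satisfy $\int h_k(x)e^{2\pi i x\xi}\,dx=i^kh_k(\xi)$. Mehta \cite{mehta} transferred them to $\Z/N\Z$ by setting
\begin{equation}\label{eq:def-F}
F_k(j)=\sum_{\ell=-\infty}^\infty h_k\!\left(\frac{j+\ell N}{\sqrt N}\right)\qquad(k\ge0).
\end{equation}
The Poisson summation formula shows that
\begin{equation}\label{eq:eigen}
\DFT F_k=i^kF_k .
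\end{equation}
The known multiplicities of the eigenvalues \cite{mcclellan-parks} match the index set
$$
K_N=\begin{cases}\{0,1,\ldots,N-1\} & N\textrm{ odd},\\ \{0,1,\ldots,N-2\}\cup\{N\} & N\textrm{ even},\end{cases}
$$
and Mehta conjectured that the vectors $F_k$ with $k\in K_N$ are linearly independent. They are in general not orthogonal. Moreover \eqref{eq:eigen} does not even show that they are nonzero: when $N=4$, for example, $F_3=0$. Our first result settles the conjecture.

\begin{thm}[Mehta's conjecture]\label{thm:basis}
For every $N\ge1$, the vectors $(F_k)_{k\in K_N}$ form a basis of $\C^{\Z/N\Z}$.
\end{thm}

The proof is short once the numbers $F_k(j)$ are read as Taylor coefficients of theta functions on the square torus $\C/\Z[i]$. The same point of view gives the determinant of the basis. Let $\Delta_N=\det(F_k(j))$, where the row index runs over $-N/2<j\le N/2$ and the column index runs over $k\in K_N$, both in increasing order. The first three values turn out to be
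$$
\Delta_1=\frac{\Gamma\left(\tfrac14\right)}{\sqrt2\,\pi^{3/4}},\qquad
\Delta_2=\frac{\Gamma\left(\tfrac14\right)^6}{8\,\pi^{7/2}},\qquad
\Delta_3=\frac{\Gamma\left(\tfrac14\right)^9}{24\sqrt3\,\pi^{21/4}}.
$$

\begin{thm}[The determinant]\label{thm:det}
Put $\eta_0=\Gamma\left(\tfrac14\right)/(2\pi^{3/4})$. Then
$$
\Delta_N=\prod_{k\in K_N}\left[k!\left(\frac{8\pi}{N}\right)^{k/2}\right]\cdot
\begin{cases}\sqrt2\,\eta_0^{N^2} & N\textrm{ odd},\\[3pt] \eta_0^{N^2+2} & N\textrm{ even}.\end{cases}
$$
\end{thm}

One consequence is that Mehta's basis is exponentially ill-conditioned, although with a very small exponent (Corollary~\ref{cor:cond}).

\subsection{An orthonormal eigenbasis and its sign changes}

By Theorem~\ref{thm:basis} we may apply the Gram--Schmidt process to $(F_k)_{k\in K_N}$, in increasing order of $k$. Call the resulting real orthonormal basis $(G_k)_{k\in K_N}$. The function $h_k$ changes sign $k$ times on the line. On a cycle the number of sign changes must be even, and the $G_k$ follow the continuous pattern as closely as this allows.

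\begin{thm}[Oscillation]\label{thm:signs}
For each $k\in K_N$ we have $\DFT G_k=i^kG_k$. After its zero entries are deleted, the cyclic sequence $G_k(0),\ldots,G_k(N-1)$ has exactly $2\lceil k/2\rceil$ changes of sign.
\end{thm}

\subsection{The remaining vectors and an array of integers}

The vectors $F_k$ with $k\notin K_N$ are governed by an array of integers. Let $s(w)=w-w^5/10+\cdots$ be the lemniscatic sine, that is, the solution of
$$
s''=-2s^3,\qquad s(0)=0,\quad s'(0)=1,
$$
and let $\varpi=\Gamma\left(\tfrac14\right)^2/(2\sqrt{2\pi})$ be the lemniscate constant. Define power series
$$
S(w)=\exp\left(\int_0^w\!\!\int_0^v s(u)^2\,du\,dv\right),\qquad
\varphi_l=\begin{cases}s^l & l\textrm{ even},\\ s^l s' & l\textrm{ odd},\end{cases}
$$
and define numbers $a_N(k,l)$, for $k,l\ge0$, by
\begin{equation}\label{eq:def-a}
S(w)^N\varphi_l(w)=\sum_{k=0}^\infty a_N(k,l)\frac{w^k}{k!}.
\end{equation}
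Some values are listed in the Appendix.

\begin{thm}[Integrality and congruences]\label{thm:integers}
The numbers $a_N(k,l)$ are integers with the following properties.

\smallskip\noindent
(a) Put $\kappa=-i\varpi\sqrt{2/(\pi N)}$. There is an invertible matrix $C$, depending only on $N$, such that
$$
CF_k=\kappa^k\,\big(a_N(k,l)\big)_{l\in K_N}\qquad(k\ge0).
$$

\noindent
(b) If $p=4r+1$ is a prime, then
$$
a_N(k+p-1,l)\equiv 4^{-r}\binom{2r}{r}\,a_N(k,l)\pmod p\qquad(k\ge1,\ l\ge0).
$$
\end{thm}

For instance, when $N=2$ part (a) gives $F_4=\frac{\Gamma(1/4)^8}{16\pi^4}F_0$. Part (b) yields infinitely many bases besides Mehta's, and decides which of the $F_k$ vanish.

\begin{corr}\label{cor:nonvanishing}
(a) Let $p\equiv1\pmod4$ be a prime. Put $\bar0=0$, and for $k\ge1$ let $\bar k\in\{1,\ldots,p-1\}$ be congruent to $k$ modulo $p-1$. If $\bar k_1,\ldots,\bar k_m$ are distinct elements of $K_N$, then $F_{k_1},\ldots,F_{k_m}$ are linearly independent.

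\smallskip\noindent
(b) We have $F_k=0$ if and only if $i^k$ is not an eigenvalue of $\DFT$. This happens exactly when $N=1$ and $4\nmid k$, when $N=2$ and $k$ is odd, or when $N\in\{3,4\}$ and $k\equiv3\pmod4$.
\end{corr}

\subsection{Connections to previous work}

Mehta's vectors and his conjecture were studied further by Ruzzi \cite{ruzzi}, and Matveev \cite{matveev} developed the periodization \eqref{eq:def-F} in greater generality. We know of no earlier proof of the conjecture. Other Hermite-like eigenbases have been built from commuting matrices \cite{dickinson-steiglitz, grunbaum, candan} or from conditions on supports \cite{kuznetsov-kwasnicki}; these consist of different vectors. The link between $\DFT$ and theta functions of order $N$ is much older, and is surveyed in \cite{auslander-tolimieri}.

For $N=1$, Romik \cite{romik} identified the Hermite sums \eqref{eq:def-F} with the Taylor coefficients of a centered form of the theta constant $\theta_3$, and showed that after normalization they are integers $d(n)$. In our notation $a_1(4n,0)=2^nd(n)$. Lemma~\ref{lem:genfun} and Theorem~\ref{thm:integers}(a) are analogues of these facts for general $N$, with the expansion taken in the elliptic variable instead of the modular one. Congruences for $d(n)$ modulo primes $p\equiv1\pmod4$ are proved in \cite{scherer, gmr}. Deducing non-vanishing of Taylor coefficients from periodicity modulo a prime is an idea used by O'Sullivan and Risager \cite{osullivan-risager}.

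Three of our tools are classical, and we reprove them in the form needed. The Wronskian in Proposition~\ref{prop:wronskian} is a confluent case of the Macdonald identity of type $A$ \cite{macdonald, rosengren-schlosser}. Lemma~\ref{lem:zeros} rests on the principle of Sturm and P\'olya \cite{polya} that heat flow creates no sign changes. The congruence for the coefficients of $s$ that underlies Theorem~\ref{thm:integers}(b) goes back to Hurwitz \cite{hurwitz}.

\subsection{Structure of the paper}

Theorems~\ref{thm:basis}, \ref{thm:det} and~\ref{thm:signs} are proved in Sections~\ref{sec:basis}, \ref{sec:det} and~\ref{sec:signs}. Section~\ref{sec:integers} contains the proofs of Theorem~\ref{thm:integers} and Corollary~\ref{cor:nonvanishing}. A few questions are collected in Section~\ref{sec:open}.

\section{Proof of Theorem~\ref{thm:basis}}\label{sec:basis}

For $\tau$ in the upper half-plane, write $q^a=e^{\pi i\tau a}$ and
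\begin{align*}
\theta_1(z|\tau)&=2\sum_{n=0}^\infty(-1)^nq^{(n+1/2)^2}\sin\big((2n+1)\pi z\big),\\
\theta_3(z|\tau)&=\sum_{n=-\infty}^\infty q^{n^2}e^{2\pi inz},\qquad
\eta(\tau)=q^{1/12}\prod_{n=1}^\infty(1-q^{2n}).
\end{align*}
We omit $\tau$ when it is clear, and use the following standard facts \cite[Ch.~20--22]{whittaker-watson}. Modulo $\Z+\tau\Z$, the only zero of $\theta_3$ is a simple one at $(1+\tau)/2$. Both theta functions solve the heat equation $4\pi i\,\partial_\tau f=\partial_z^2f$. Finally,
\begin{equation}\label{eq:classical}
\theta_1'(0|\tau)=2\pi\eta(\tau)^3,\qquad \eta(i)=\eta_0,\qquad \theta_3(0|i)=\sqrt2\,\eta_0 .
\end{equation}

Let $T_N(\tau)$ be the space of entire functions $f$ with
$$
f(z+1)=f(z),\qquad f(z+\tau)=e^{-\pi iN\tau-2\pi iNz}f(z).
$$
It contains $\theta_3^N$. Expanding in Fourier series shows that it has dimension $N$, with basis
$$
\vartheta_j(z|\tau)=\sum_{m\equiv j\ (\mathrm{mod}\ N)}q^{m^2/N}e^{2\pi imz}\qquad(j\in\Z/N\Z).
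$$

\begin{lem}\label{lem:genfun}
For all $j\in\Z/N\Z$ and $z\in\C$,
\begin{equation}\label{eq:genfun}
e^{\pi Nz^2/2}\,\vartheta_j(z|i)=\sum_{k=0}^\infty F_k(j)\,\big(i\sqrt{\pi N/2}\,\big)^k\,\frac{z^k}{k!}.
\end{equation}
\end{lem}

\begin{proof}
In the generating function of the Hermite polynomials take $x=m\sqrt{2\pi/N}$ and $t=iz\sqrt{\pi N/2}$, so that $2xt-t^2=2\pi imz+\pi Nz^2/2$. Multiply by $e^{-\pi m^2/N}$ and sum over $m\equiv j\pmod N$. The double series converges absolutely, being dominated by $\sum_m e^{-\pi m^2/N+2|xt|+|t|^2}$.
\end{proof}

\begin{lem}\label{lem:orders}
If $f\in T_N(\tau)$ is not identically zero, its order of vanishing at $z=0$ belongs to $K_N$.
\end{lem}

\begin{proof}
The quotient $f/\theta_3^N$ is an elliptic function. Hence $f$ has exactly $N$ zeros modulo $\Z+\tau\Z$, counted with multiplicity, and by Abel's theorem their sum is congruent to $N(1+\tau)/2$. Every order up to $N-2$ belongs to $K_N$, so suppose that $N-1$ of the zeros lie at the origin. The last one then lies at $N(1+\tau)/2$. For odd $N$ this is not a lattice point, and the order is $N-1$. For even $N$ it is a lattice point, and the order is $N$.
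\end{proof}

Now suppose that a vector $(c_j)$ satisfies $\sum_jc_jF_k(j)=0$ for all $k\in K_N$, and put $f(z)=\sum_jc_j\vartheta_j(z|i)$. By \eqref{eq:genfun}, the coefficient of $z^k$ in $e^{\pi Nz^2/2}f(z)$ vanishes for every $k\in K_N$. The order of vanishing of $f$ at the origin is therefore not in $K_N$. Lemma~\ref{lem:orders} forces $f=0$, so all the $c_j$ are zero. Thus the square matrix $(F_k(j))$ is invertible. \qed

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

Write
$$
M=\binom N2,\qquad B=\prod_{k=0}^{N-1}k!,\qquad
\Theta=\begin{cases}\theta_3 & N\textrm{ odd},\\ \theta_1 & N\textrm{ even}.\end{cases}
$$
Let $W(z|\tau)=\det\big(\partial_z^k\vartheta_j(z|\tau)\big)$ be the Wronskian, with $-N/2<j\le N/2$ and $0\le k\le N-1$.

\begin{prop}\label{prop:wronskian}
We have
$$
W(z|\tau)=\epsilon\,(2\pi i)^MB\,\eta(\tau)^{N^2-1}\,\Theta(Nz|\tau),
$$
where $\epsilon=1$ for odd $N$ and $\epsilon=i$ for even $N$.
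\end{prop}

\begin{proof}
The function
$$
\Theta(z_1+\cdots+z_N)\prod_{l<m}\theta_1(z_m-z_l)
$$
is antisymmetric and not identically zero. It lies in $T_N(\tau)$ as a function of each $z_l$. This follows from $\theta_1(z+1)=-\theta_1(z)$ and $\theta_1(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta_1(z)$, because $z_l$ occurs in an even number of factors $\theta_1$. The $N$th exterior power of $T_N(\tau)$ is one-dimensional, so
\begin{equation}\label{eq:factor}
\det\big(\vartheta_j(z_l)\big)=\Theta(z_1+\cdots+z_N)\,P,\qquad P=c(\tau)\prod_{l<m}\theta_1(z_m-z_l),
\end{equation}
with $c(\tau)$ holomorphic and nonzero.

Let $\nabla^2=\sum_l\partial_{z_l}^2$. Both the determinant and $\Theta(z_1+\cdots+z_N)$ are annihilated by $4\pi iN\partial_\tau-\nabla^2$. Since $\sum_l\partial_{z_l}P=0$, applying $\nabla^2$ to the product in \eqref{eq:factor} produces no cross terms. It follows that
\begin{equation}\label{eq:heatP}
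4\pi iN\,\partial_\tau P=\nabla^2P.
\end{equation}
The heat equation and \eqref{eq:classical} give $\theta_1(z)=\theta_1'(0)\,z\,(1+bz^2+\cdots)$ with $b=2\pi i\,\eta'/\eta$. The expansion of $P$ into homogeneous polynomials therefore begins
$$
P=\gamma(\tau)\,V\,(1+bR+\cdots),\qquad V=\prod_{l<m}(z_m-z_l),\quad R=\sum_{l<m}(z_m-z_l)^2 .
$$
The polynomial $V$ is harmonic, translation invariant and of degree $M$, while $R=N\sum z_l^2-(\sum z_l)^2$. Hence
$$
\nabla^2(VR)=\big(2N(N-1)+4NM\big)V=2N(N^2-1)V.
$$
Comparing the terms of degree $M$ in \eqref{eq:heatP} gives $\gamma'/\gamma=(N^2-1)\eta'/\eta$.

Divide \eqref{eq:factor} by $V$ and let all the $z_l$ tend to $z$. This gives $W(z|\tau)=B\gamma(\tau)\Theta(Nz|\tau)$, which is the asserted formula up to a factor depending only on $N$.

To find this factor let $\tau\to i\infty$. Then $q^{-j^2/N}\vartheta_j(z)$ tends locally uniformly to $e^{2\pi ijz}$ if $|j|<N/2$, and to $e^{\pi iNz}+e^{-\pi iNz}$ if $j=N/2$. The Vandermonde determinant of $N$ consecutive integers is $B$. For odd $N$ we have $\sum_jj^2/N=(N^2-1)/12$, and so
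$$
q^{-(N^2-1)/12}\,W\longrightarrow(2\pi i)^MB.
$$
For even $N$ we have $\sum_jj^2/N=(N^2-1)/12+1/4$, and so
$$
q^{-(N^2-1)/12-1/4}\,W\longrightarrow(2\pi i)^MB\,\big(e^{\pi iNz}-e^{-\pi iNz}\big).
$$
The minus sign comes from moving the row of $e^{-\pi iNz}$ past the other $N-1$ rows. Since $\eta\sim q^{1/12}$, $\theta_3\to1$ and $q^{-1/4}\theta_1(z)\to2\sin\pi z$, these limits agree with the statement.
\end{proof}

We can now evaluate $\Delta_N$. The Wronskian of the functions on the left of \eqref{eq:genfun} is $e^{\pi N^2z^2/2}W(z|i)$. Its value at $0$ is the determinant formed from the derivatives of orders $0,\ldots,N-1$. Its first derivative at $0$ is the determinant formed from the derivatives of orders $0,\ldots,N-2,N$. By \eqref{eq:genfun}, \eqref{eq:classical} and Proposition~\ref{prop:wronskian},
\begin{align*}
\big(i\sqrt{\pi N/2}\,\big)^{M}\Delta_N&=W(0|i)=(2\pi i)^M\,B\,\sqrt2\,\eta_0^{N^2} && (N\textrm{ odd}),\\
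\big(i\sqrt{\pi N/2}\,\big)^{M+1}\Delta_N&=W'(0|i)=(2\pi i)^{M+1}\,NB\,\eta_0^{N^2+2} && (N\textrm{ even}).
\end{align*}
The sum of the elements of $K_N$ is $M$ in the first case and $M+1$ in the second. The product of their factorials is $B$ and $NB$, respectively. Theorem~\ref{thm:det} follows. \qed

\bigskip

Since $\int h_k^2=2^kk!/\sqrt2$, the natural normalization of Mehta's vectors is
$$
f_k=(N/2)^{-1/4}(2^kk!)^{-1/2}F_k .
$$

\begin{corr}\label{cor:cond}
The matrix with columns $(f_k)_{k\in K_N}$ has determinant of absolute value $\exp(-\beta N^2+O(N\log N))$, where
$$
\beta=\frac38-\frac14\log\frac{\Gamma\left(\tfrac14\right)^4}{4\pi^2}=0.0059\ldots.
$$
Its condition number is at least $\exp(\beta N-O(\log N))$.
\end{corr}

\begin{proof}
Stirling's formula gives $\log B=\frac12N^2\log N-\frac34N^2+O(N\log N)$. By Theorem~\ref{thm:det}, the logarithm of the absolute value of the determinant is
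$$
\tfrac12\log B+\tfrac14N^2\log(4\pi/N)+N^2\log\eta_0+O(N\log N),
$$
which proves the first claim. The least singular value is at most the $N$th root of this absolute value. The largest is at least $\|f_0\|$, and $\|f_0\|^2\ge\sqrt{2/N}\sum_me^{-2\pi m^2/N}\ge1$ by Poisson summation.
\end{proof}

\section{Proof of Theorem~\ref{thm:signs}}\label{sec:signs}

Formula \eqref{eq:def-F} makes sense for real $j$, and so extends $F_k$ to a real analytic function on the circle $\R/N\Z$.

\begin{lem}\label{lem:zeros}
A nontrivial real linear combination of $F_0,\ldots,F_{2r}$ has at most $2r$ zeros on $\R/N\Z$, counted with multiplicity.
\end{lem}

\begin{proof}
Let $D=d/dx$, and let
$$
g_t(x)=\frac1{\sqrt{4\pi t}}\sum_{\ell=-\infty}^\infty e^{-(x+\ell N)^2/(4t)}
$$
be the heat kernel of the circle. Put $t_0=N/(4\pi)$. As $H_k$ has degree $k$, the given combination is $u_{t_0}$, where $u_t=Q(D)g_t$ and $Q$ is a nonzero real polynomial of degree at most $2r$. No Fourier coefficient of $g_{t_0}$ vanishes, so $u_{t_0}$ is not identically zero.

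For a continuous real function $f$ on the circle, let $\nu(f)$ be its number of cyclic sign changes. This number is even or infinite, and it is lower semicontinuous under pointwise convergence.

Suppose $f$ is smooth and $\lambda\ne0$ is real. If $e^{x/\lambda}f$ vanishes at both ends of an arc but not identically on it, its derivative takes both signs there. Hence $\nu(f)\le\nu(f+\lambda f')$. Applying this with $\lambda=\pm\sqrt{t/n}$ shows that $(1-tD^2/n)^{-1}$ does not increase $\nu$. Fourier expansion shows that $(1-tD^2/n)^{-n}f\to g_t*f$ uniformly as $n\to\infty$. Therefore
\begin{equation}\label{eq:diminish}
\nu(g_t*f)\le\nu(f).
\end{equation}

Replacing $D$ by a difference quotient exhibits $u_t$ as a limit of linear combinations of $2r+1$ translates of $g_t$. Each such combination is in turn a limit of functions $g_t*f$, where $f$ is a combination of $2r+1$ nonnegative bumps with disjoint supporting arcs. These $f$ have $\nu(f)\le2r$, since $\nu(f)$ is even. By \eqref{eq:diminish},
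\begin{equation}\label{eq:nu-bound}
\nu(u_t)\le2r\qquad(t>0).
\end{equation}

Finally let $x_0$ be a zero of $u_{t_0}$ of multiplicity $\mu$. Taylor's formula and the equation $\partial_tu=\partial_x^2u$ give, as $\varepsilon\downarrow0$,
$$
u_{t_0-\varepsilon}(x_0+2\sqrt\varepsilon\,y)=\varepsilon^{\mu/2}\,\frac{u_{t_0}^{(\mu)}(x_0)}{\mu!}\,H_\mu(y)+O\big(\varepsilon^{(\mu+1)/2}\big),
$$
uniformly for bounded $y$. The polynomial $H_\mu$ has $\mu$ simple real zeros, so $u_{t_0-\varepsilon}$ has at least $\mu$ sign changes near $x_0$ for small $\varepsilon$. Summing over the finitely many zeros of $u_{t_0}$ and using \eqref{eq:nu-bound} proves the lemma.
\end{proof}

Since $\DFT$ is unitary, \eqref{eq:eigen} shows that $F_k$ and $F_l$ are orthogonal unless $k\equiv l\pmod4$. Thus $G_k$ is a combination of vectors $F_l$ with $l\equiv k\pmod 4$, and $\DFT G_k=i^kG_k$.

Put $r=\lceil k/2\rceil$. The vector $G_k$ is the restriction to $\Z/N\Z$ of a nontrivial combination of $F_0,\ldots,F_{2r}$. By Lemma~\ref{lem:zeros} it has at most $2r$ sign changes.

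Suppose it has $2m$ sign changes with $m<r$. Choose a non-integer point of the circle between each two consecutive nonzero entries of opposite sign. Some nontrivial real combination $u$ of $F_0,\ldots,F_{2m}$ vanishes at these $2m$ points. By Lemma~\ref{lem:zeros} they are simple zeros of $u$, and $u$ has no others. So $u(j)G_k(j)$ is nonzero and of one sign at all $j$ with $G_k(j)\ne0$, and $\sum_ju(j)G_k(j)\ne0$. But the indices $0,\ldots,2m$ all belong to $K_N$ and are smaller than $k$, so $G_k$ is orthogonal to $u$. This contradiction completes the proof. \qed

\section{Proof of Theorem~\ref{thm:integers} and its corollary}\label{sec:integers}

We use the identity $(s')^2=1-s^4$ and the symmetry $s(iw)=is(w)$, both of which follow from the differential equation defining $s$. We also have $S^N\varphi_l=w^l+O(w^{l+1})$, so
\begin{equation}\label{eq:triangular}
a_N(k,l)=0\quad(k<l),\qquad a_N(l,l)=l!.
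\end{equation}

\begin{lem}\label{lem:lemniscate}
Let $\wp$ be the Weierstrass function of the lattice $\varpi\Z[i]$, and put $\omega=(1+i)\varpi/2$. Then
$$
s(w)^2=-\wp(w-\omega),\qquad S(\varpi z)=e^{\pi z^2/2}\,\frac{\theta_3(z|i)}{\theta_3(0|i)}.
$$
\end{lem}

\begin{proof}
This lattice has invariants $g_2=4$ and $g_3=0$ \cite{hurwitz}, so $\wp''=6\wp^2-2$. Also $\wp'(\omega)=0$ because $\omega$ is a half-period, and $\wp(\omega)=0$ because $\wp(iw)=-\wp(w)$. Both $s^2$ and $-\wp(w-\omega)$ therefore solve $X''=2-6X^2$ with $X(0)=X'(0)=0$, and so they coincide.

Define $\widetilde S(\varpi z)$ to be the right-hand side of the second identity. By \eqref{eq:eigen} and \eqref{eq:genfun} with $N=1$, it is a power series in $z^4$ with constant term $1$. The function $(\log\widetilde S)''(w)$ is elliptic with period lattice $\varpi\Z[i]$. Its only pole is at $\omega$, with principal part $-(w-\omega)^{-2}$, and it vanishes at $w=0$. Hence it equals $-\wp(w-\omega)=s^2$, and $\widetilde S=S$.
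\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}(a)]
By Lemma~\ref{lem:lemniscate}, $\varphi_l$ is elliptic with no pole other than $\omega$. The order of this pole is $l$ for even $l$. For odd $l$ we have $\varphi_l=\frac12s^{l-1}(s^2)'$, and the order is $l+2$. If $l\in K_N$ the order is at most $N$ in both cases, so $\theta_3(z|i)^N\varphi_l(\varpi z)$ belongs to $T_N(i)$. We may therefore write
$$
S(\varpi z)^N\varphi_l(\varpi z)=\sum_jC_{lj}\,e^{\pi Nz^2/2}\vartheta_j(z|i)\qquad(l\in K_N).
$$
The $N$ functions on the left vanish to different orders at the origin, so $C$ is invertible. Comparing coefficients of $z^k$ by means of \eqref{eq:def-a} and \eqref{eq:genfun} gives the claim.
\end{proof}

\begin{proof}[Proof of integrality and of Theorem~\ref{thm:integers}(b)]
Let $\Hur$ be the ring of formal series $\sum_kc_kw^k/k!$ with all $c_k\in\Z$. It is closed under $D=d/dw$ and under integration from $0$. Every derivative of $s$ is a polynomial in $s$ and $s'$ with integer coefficients, so $s\in\Hur$. Then $\zeta=\int_0^ws^2$ lies in $\Hur$. So does $S$, by induction on its coefficients, since $DS=\zeta S$ and $S(0)=1$. Thus all the $a_N(k,l)$ are integers.

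Let $p=4r+1$ be prime and put $A=s^{(p)}(0)$. By the Leibniz rule $D^p$ is a derivation of $\Hur/p\Hur$. Hence
$$
\delta=D^p-AD
$$
is a derivation of $\Hur/p\Hur$ that commutes with $D$. We show that it kills $s$, $\zeta$ and $S$, working modulo $p$.

First, $u=\delta s$ satisfies $D^2u=-6s^2u$. We have $u(0)=0$ by the choice of $A$, and $u'(0)=0$ because $s$ is odd. All the coefficients of $u$ then vanish, by induction. So $\delta s=0$, and also $\delta s'=0$.

Next, $D\delta\zeta=\delta(s^2)=0$. The constant term of $\delta\zeta$ is $(s^2)^{(p-1)}(0)$. This is zero, since $s^2$ involves only exponents congruent to $2$ modulo $4$. So $\delta\zeta=0$.

Last, $D\delta S=\delta(\zeta S)=\zeta\,\delta S$, and $(\delta S)(0)=0$ because $S$ is even. The same induction gives $\delta S=0$.

It follows that $\delta(S^N\varphi_l)=0$. In terms of coefficients this says
$$
a_N(k+p-1,l)\equiv A\,a_N(k,l)\pmod p\qquad(k\ge1).
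$$
It remains to compute $A$. Integrating $s'/\sqrt{1-s^4}=1$ gives
$$
w=\sum_{n=0}^\infty4^{-n}\binom{2n}{n}\frac{s^{4n+1}}{4n+1}.
$$
Take the $p$th derivative at $w=0$. The left side gives $0$. On the right, the term $n=0$ gives $A$ and the terms with $n>r$ give $0$. For $0<n<r$ the coefficient is $p$-integral, and $D^p(s^{4n+1})\equiv(4n+1)s^{4n}D^ps$ has zero constant term modulo $p$. The term $n=r$ gives $(p-1)!\,4^{-r}\binom{2r}{r}$. By Wilson's theorem, $A\equiv4^{-r}\binom{2r}{r}\pmod p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonvanishing}]
(a) Order the indices so that $\bar k_1<\cdots<\bar k_m$. The multiplier in Theorem~\ref{thm:integers}(b) is a unit modulo $p$, because $2r<p$. So modulo $p$ the rows of the matrix $\big(a_N(k_\alpha,\bar k_{\alpha'})\big)_{\alpha,\alpha'}$ are unit multiples of the rows of $\big(a_N(\bar k_\alpha,\bar k_{\alpha'})\big)_{\alpha,\alpha'}$. By \eqref{eq:triangular} the latter matrix is triangular with diagonal entries $\bar k_\alpha!$, and these are prime to $p$. The former matrix is therefore nonsingular, and Theorem~\ref{thm:integers}(a) gives the independence.

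(b) By Theorem~\ref{thm:basis}, $i^k$ is an eigenvalue exactly when $k$ is congruent modulo $4$ to an element of $K_N$. This gives the stated list of exceptions, and in those cases $F_k=0$ by \eqref{eq:eigen}.

In all other cases take $p=5$. If $\bar k\in K_N$, then $F_k\ne0$ by part (a). The only remaining possibility is that $\bar k=4$ and $N\le3$. Since $S=1+w^4/12+\cdots$, we have $a_N(4,0)=2N\not\equiv0\pmod5$. Theorem~\ref{thm:integers} then gives $a_N(k,0)\not\equiv0\pmod 5$, and so $F_k\ne0$.
\end{proof}

\section{Open problems}\label{sec:open}

The results above suggest several further questions.

\begin{enumerate}
\item Let $K$ be a set of $N$ nonnegative integers with as many elements in each residue class modulo $4$ as $K_N$ has. Is $(F_k)_{k\in K}$ always a basis? By Theorem~\ref{thm:integers}(a), this is a question about minors of the integer array $a_N(k,l)$.

\item Find the true exponential growth rate of the condition number in Corollary~\ref{cor:cond}.

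\item Can $F_k$ and $F_l$ be orthogonal when both are nonzero and $k\equiv l\pmod4$?
\end{enumerate}

\section*{Appendix: some values of $a_N(k,l)$}

The number $a_N(k,l)$ vanishes unless $k\ge l$ and $k\equiv l\pmod4$. The table lists the first three remaining entries for $l\le4$. For $p=5$ the multiplier in Theorem~\ref{thm:integers}(b) is $3$.

{\small
$$
\begin{array}{|c|r|r|r|}
\hline
l & a_N(l,l) & a_N(l+4,l) & a_N(l+8,l)\\
\hline
0 & 1 & 2N & 140N^2-144N\\
1 & 1 & 10N-72 & 1260N^2-19440N+48384\\
2 & 2 & 60N-144 & 12600N^2-73440N+96768\\
3 & 6 & 420N-4032 & 138600N^2-2803680N+11176704\\
4 & 24 & 3360N-16128 & 1663200N^2-17677440N+44706816\\
\hline
\end{array}
$$
}

\end{document}
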